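# Quantum Computing of Complex Dynamics with Polylogarithmically Many Gates per Iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a quantum algorithm that performs $t$ iterations of the $n$-qubit quantum sawtooth map on the torus with $(n+t)\,\mathrm{polylog}(nt/\varepsilon)$ gates and $n+o(n)$ qubits. The error is at most $\varepsilon$ for every initial state. The result holds for every fixed noninteger rational value of the chaos parameter, whether the motion is stable or chaotic. Algorithms that perform the iterations one at a time need $\Omega(nt)$ gates. The gain rests on an arithmetic fact: no classical orbit meets the discontinuity of the map three times. The shorter circuit also has a provably long fidelity time under static imperfections.

---

Quantized chaotic maps were among the first physical models shown to run efficiently on a quantum computer [1,2]. Benenti, Casati, Montangero and Shepelyansky [3] implemented one iteration of the sawtooth map on $N=2^n$ levels with $3n^2+n$ gates and no ancillas, and their circuit has since been run on hardware [4]. It consists of two quantum Fourier transforms (QFT) and two quadratic phases, all of which reduce to integer multiplication [5]. Later work therefore lowers the cost of an iteration to $O(n^{1+\gamma})$ for any $\gamma>0$ without ancillas [6], and to $O(n\log n)$ or slightly less with them [7]. An approximate QFT now takes only $O(n)$ operations [8]. Progress of this kind must stop at order $n$, because a single iteration acts on every qubit. To our knowledge, all existing algorithms for the discontinuous map use $\Omega(nt)$ gates for $t$ iterations.

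In this Letter we replace the product $nt$ by the sum $n+t$, up to logarithms. For $t\ge n$ this is an exponential reduction of the gate count per iteration. We expand the state in Gaussian packets, move each packet along its classical orbit over many iterations at once, and apply a quantum correction only where it meets the discontinuity.

Several ingredients are known. Packet transport is standard in semiclassics [9], and the classical limit of the sawtooth map was established in [10]. Unitary transport in phase space was proposed for quantum simulation in [11], and smooth quadratic dynamics can be fast-forwarded [12]. Our orbit computation is modelled on fast gcd algorithms [13], and $p$-adic growth in piecewise affine maps was studied in [14]. The new point is that diffraction at the discontinuity can be included for all states, with only a constant number of corrections per block of iterations.

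We write $e(x)=e^{2\pi ix}$, let $\{x\}$ be the representative of $x$ modulo 1 in $[-\frac12,\frac12)$, and put $|x|_{\mathbb T}=|\{x\}|$. Logarithms are binary. On a torus of $L$ cells, the classical sawtooth map $f$ sends $u=(z,p)$ to

$$p'=p+\kappa z,\qquad z'=z+Lp'-l,\qquad M=\begin{pmatrix}1+K&L\\ \kappa&1\end{pmatrix}. \tag{1}$$

Here $z\in[-\frac12,\frac12)$, $p$ is taken modulo 1, and the integer $l$ returns $z'$ to its interval. The chaos parameter is $K=L\kappa$, and $M$ is the linear part of $f$. The motion is stable for $-4<K<0$ and chaotic for $K>0$ or $K<-4$. The map is discontinuous at the *cut* $z=\pm\frac12$, whose distance from $z$ we call $d(z)$.

We assume that $\kappa=a/q$ is rational, with $q>0$, and that $K$ is not an integer. This includes the case $K=-0.1$, $L=1$ studied in [3]. (For $L=1$ and integer $K$ one has a cat map, whose quantum powers are explicit [15].) Let $\Gamma=2^b\ge16$ be the least power of two that is at least $4L(|a|+q)$. Then $qM$ and $qM^{-1}$ are integer matrices, and the moduli of the entries of each sum to at most $\Gamma$.

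The quantum map is $U=e^{-iT\hat\nu^2/2}e^{ik(\hat\theta-\pi)^2/2}$, where $\hat\nu$ is the momentum, $T=2\pi L/N$ and $K=kT$. With $\theta-\pi=2\pi X/N$, a state is an $N$-periodic function $\psi(X)$ on the integers. The kick multiplies it by $e(\kappa N\{X/N\}^2/2)$. The free rotation multiplies the mode $e(\nu X/N)$ by $e(-L\nu^2/2N)$. For $L=1$ all matrix elements of $U$ in the angle basis have modulus $N^{-1/2}$. One iteration thus randomizes every bit of a basis state, and it needs at least $n/2$ gates even at small constant error.

Our result is the following.

> *Let $\ell$ be an integer with $\max(b,2\log n)\le\ell\le n/20$. For every $t\ge1$ there is a circuit of one- and two-qubit gates, acting on $n+O(\ell\log^4n)$ qubits, with*
> $$n_g=O\!\left(\Big(1+\frac{bt}{\ell}\Big)\frac{n^2}{\ell}\log^4 n\right) \tag{2}$$
> *gates, which maps every $\psi\otimes|0\rangle$ to within $O(t2^{-\ell})$ of $U^t\psi\otimes|0\rangle$. The constants are absolute. The circuit repeats one block and ends with a possibly shorter one, and both are generated classically in time polynomial in $n$.*

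The choice $\ell=\lfloor n/20\rfloor$ gives $O((n+bt)\log^4n)$ gates and error $O(tN^{-1/20})$. The choice $\ell=\lceil n/\log^5n\rceil$ gives

$$n+O(n/\log n)\ \text{qubits},\qquad n_g=O(n\log^9n+bt\log^{14}n). \tag{3}$$

If the error bound for (3) exceeds a target $\varepsilon$, then $n\le\mathrm{polylog}(nt/\varepsilon)$, and the exact circuit of [3] already has polylogarithmic cost per iteration. The bound in the abstract therefore holds for all $t$ and $\varepsilon$.

The proof begins with the classical orbits, which obey

$$z_{j+1}+z_{j-1}\equiv(2+K)z_j \pmod 1. \tag{4}$$

Fix a prime $\wp$ dividing the denominator of $K$. Let $\mathcal R_r$ be the set of rationals $\rho$ for which the denominator of $2\rho$ is at most $\Gamma^{r-1}$ and prime to $\wp$. It is invariant under integer shifts and has at most $\Gamma^{2r}$ elements modulo 1. We need three facts.

**(A)** If $d(z_0),d(z_s)\le\Delta$ with $1\le s\le r$, then $z_1$ and $z_{s-1}$ lie within $\Delta\Gamma^r$ of $\mathcal R_r$.

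**(B)** For $\rho,\rho'\in\mathcal R_r$ we have $|\rho+\rho'\pm(1+K/2)|_{\mathbb T}\ge2\Gamma^{1-2r}$.

**(C)** Among $r$ consecutive points of an orbit, at most two have $d\le2\Gamma^{-3r}$.

To prove (A), put $B_0=0$, $B_1=1$ and $B_{s+1}=(2+K)B_s-B_{s-1}$. By induction, $q^{s-1}B_s$ is an integer of modulus at most $\Gamma^{s-1}$. Also by induction, the $\wp$-adic absolute value of $B_s$ is $|K|_\wp^{s-1}$, which is nonzero and increases with $s$. Solving (4) gives

$$z_1=\Big(z_s+B_{s-1}z_0+\sum_{i<s}l_iB_i\Big)\Big/B_s$$

with integers $l_i$. Let $\rho$ be the right side with $z_0$ and $z_s$ replaced by the nearest of $\pm\frac12$. The denominator of $2\rho$ divides $q^{s-1}B_s$. It is prime to $\wp$, since no term of the doubled numerator is $\wp$-adically larger than $B_s$. Moreover $|z_1-\rho|\le\Delta q^{s-1}(1+|B_{s-1}|)\le\Delta\Gamma^r$. Reading (4) backwards gives the claim for $z_{s-1}$.

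For (B), the denominator of $2\rho+2\rho'\pm(2+K)$ is divisible by $\wp$ and is at most $q\Gamma^{2r-2}$. Half of this number is therefore at least $\Gamma^{2-2r}/2q\ge2\Gamma^{1-2r}$ from the integers.

For (C), suppose there are three such points, with the middle one at time $j$. By (A), $z_{j-1}$ and $z_{j+1}$ lie within $2\Gamma^{-2r}$ of $\mathcal R_r$. Then (4) makes the quantity in (B) at most $6\Gamma^{-2r}$ for one of the signs, a contradiction.

We next write the quantum dynamics in phase space. For a Gaussian window $g$ define

$$\Phi_{\psi,g}(z,p)=\sum_{X\in\mathbb Z}\psi(X)\,g^*(X/N-z)\,e(-pX). \tag{5}$$

Take $g_0(y)=(2N)^{1/4}e^{-\pi Ny^2}$. To obtain $g_{j+1}$, multiply $g_j$ by $e(\kappa Ny^2/2)$, and then multiply its Fourier transform $\hat g(\nu)$ by $e(-L\nu^2/2N)$. This gives $g_j\propto\exp(i\pi Ny^2H_j/G_j)$, where $(G_j,H_j)^{\mathsf T}=M^j(1,i)^{\mathsf T}$. Since $\mathrm{Im}(H_jG_j^*)=1$,

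$$|g_j(y)|^2=\sigma_j^{-1}e^{-\pi y^2/\sigma_j^2},\qquad \sigma_j=\frac{|G_j|}{\sqrt{2N}},\qquad \|\partial_yg_j\|_2^2=\pi N|H_j|^2, \tag{6}$$

with $\Gamma^{-j}\le|G_j|\le\Gamma^j$ and $|H_j|\le\Gamma^j$. The transform obeys the exact identity

$$\Phi_{U\psi,g_{j+1}}(f(u))=e(NS(u))\,\Phi_{w\psi,g_j}(u), \tag{7}$$

where

$$S=lp'-\tfrac12\kappa z^2-\tfrac12Lp'^2,\qquad w(X)=e\big(\tfrac12\kappa N(\{x\}^2-x^2)\big),\qquad x=X/N.$$

To check (7), first kick both $\psi$ and $g$. Because $(x-z)^2+2zx=x^2+z^2$, the new transform at $(z,p+\kappa z)$ equals $e(-\kappa Nz^2/2)\Phi_{w\psi,g}(z,p)$. Next, for $\psi=e(\nu_0X/N)$, Poisson summation gives

$$\Phi=N\sum_{\nu\equiv\nu_0\ (\mathrm{mod}\ N)}\hat g^*(\nu-Np)\,e\big((\nu-Np)z\big).$$

The multiplier $e(-L\nu^2/2N)$ is $N$-periodic. Completing the square shows that, after free rotation of $\psi$ and $g$, the transform at $(z+Lp,p)$ equals $e(-LNp^2/2)\Phi(z,p)$. Finally, $\Phi(z-l,p)=e(Nlp)\Phi(z,p)$. The three phases combine to $e(NS)$, which is 1-periodic in $p$ because $N$ is even.

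Consider now a block of $m\le\ell/b$ iterations, so that $\Gamma^m\le2^\ell$. Let $D=\lambda\sqrt N$ be the power of two with $2^{2\ell}\le\lambda<2^{2\ell+1}$, and put $\delta=D/4N$. Then $D$ divides $N/2$, and for $j\le m$

$$\delta\le2^{-8\ell-1},\qquad \delta D\ge1,\qquad \delta/\sigma_j\ge n^2/4. \tag{8}$$

We sample (5) on the moving lattices $\Lambda_j=(Dq^m)^{-1}M^j\mathbb Z^2$, which satisfy

$$D^{-1}\mathbb Z^2\subset\Lambda_j\subset(Dq^{2m})^{-1}\mathbb Z^2\qquad(0\le j\le m).$$

The set $\Omega_j=\Lambda_j/\mathbb Z^2$ has $D^2q^{2m}$ points, and $f$ maps it bijectively onto $\Omega_{j+1}$, so no rounding is needed. Let $V_j\psi$ be the restriction of $(Dq^m)^{-1}\Phi_{\psi,g_j}$ to $\Omega_j$. We show below that $V_j$ is within $O(2^{-\ell})$ of an isometry. Classical transport is the unitary $F|u\rangle=e(NS(u))|f(u)\rangle$.

The factor $w$ in (7) is represented by a unitary $W$, which is the identity where $d(z)>\delta$. Where $z$ is within $\delta$ of $\zeta=\pm\frac12$, we put

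$$(W\Phi)(z,\tilde p)=\sum_{r \bmod D}c_r\,\Phi(z,\tilde p-r/D),\qquad \sum_rc_r\,e(rY/D)=w_\pm(Y). \tag{9}$$

Here $w_\pm$ is the $D$-periodic function equal to $e(-\kappa\max(\pm Y,0))$ for $-D/2\le Y<D/2$. Thus $W$ replaces $\psi$ by $w_\pm\psi$ in (5).

For $|X/N-z|<\delta$, substitution shows that $w=w_\pm$ when $d(z)\le\delta$, and $w=1$ otherwise. By (6), the remaining terms of (5) sum in modulus to at most $3N\exp(-\pi\delta^2/4\sigma_j^2)$. The normalized norm on $\Omega_j$ is at most the maximum norm, so (7) and (8) give

$$\|V_{j+1}U-FWV_j\|\le2^{-n}. \tag{10}$$

The dynamics therefore consists of classical flights interrupted by scattering at the cut. Add a clock register $j$, and call $(j,u)$ a *hit* if $0<j<m$ and $d(z)\le\delta$. Let $\Pi$ project on hits and $\Pi_m$ on $j=m$. The *flight* $R$ acts on hits and on states with $j=0$. It applies $F$ repeatedly, advancing the clock, until the next hit or until $j=m$. It is a bijection with phases, inverted by following the orbit backwards. Sorting paths by their number of hits gives

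$$(FW)^m=\sum_{h=0}^{m-1}A_h,\qquad A_h=\Pi_mRW(\Pi RW)^h. \tag{11}$$

Fact (C) does not by itself bound $h$, because $W$ changes the momentum. The required quantum statement is

$$\|\Pi R\,W\,\Pi R\Pi\|\le3\delta\Gamma^{5m}. \tag{12}$$

To prove it, consider the middle hit, with $z$ near $\zeta$, incoming momentum $p$ and outgoing momentum $\tilde p$. The incoming orbit comes from a hit and the outgoing orbit leads to one. By (A), the numbers $z-Lp$ and $(1+K)z+L\tilde p$ lie within $\delta\Gamma^m$ of points $\rho',\rho\in\mathcal R_m$.

Fix $j$, $z$ and the coset of $p$ modulo $1/D$, all of which $W$ preserves. Each of the two conditions is then met by at most

$$L\Gamma^{2m}\big(2\delta\Gamma^mD/L+1\big)\le3\delta D\Gamma^{3m}$$

momenta. Adding the conditions shows that $L(\tilde p-p)$ is within $3\delta\Gamma^m$ of $\rho+\rho'-(2+K)\zeta$. Hence, modulo 1, $L(\tilde p-p+2\zeta\kappa)$ is equally close to $\rho+\rho'+(2+K)\zeta$. By (B) and (8), both $|\tilde p-p|_{\mathbb T}$ and $|\tilde p-p+2\zeta\kappa|_{\mathbb T}$ are at least $\Gamma^{-2m}$.

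The coefficient in (9) is a sum of two geometric series, so for $r/D=\tilde p-p$

$$|c_r|\le\frac1{2D}\left(\frac1{|r/D|_{\mathbb T}}+\frac1{|r/D+2\zeta\kappa|_{\mathbb T}}\right)\le\frac{\Gamma^{2m}}D.$$

A matrix with at most $3\delta D\Gamma^{3m}$ rows and columns, and entries of this size, has norm at most $3\delta\Gamma^{5m}$. This proves (12).

Since $W$ commutes with $\Pi$, every $A_h$ with $h\ge3$ contains the operator (12) as a factor. These terms have total norm at most $3m\delta\Gamma^{5m}\le2^{-\ell}$. With (10) we obtain

$$V_m^\dagger(A_0+A_1+A_2)V_0=U^m+O(2^{-\ell}). \tag{13}$$

A block of $m$ iterations is now performed as follows.

(i) Encode the state with $V_0$.

(ii) Prepare a uniform superposition of $h=0,1,2$, apply $A_h$, and undo the preparation. Each projector is realized by writing its outcome in a fresh flag qubit. This takes a constant number of flights and scatterings.

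(iii) Reset the clock and run the circuit for $V_m$ backwards. By (13), the component with all ancillas at zero is $U^m/3+O(2^{-\ell})$. A rotation of one more ancilla lowers $1/3$ to $\sin(\pi/10)$.

(iv) Apply oblivious amplitude amplification [16]. Five alternating calls of a circuit and its inverse, separated by reflections about the zero ancilla state, keep the singular vectors of this component and turn each singular value $\sin\vartheta$ into $\sin5\vartheta$. Here $\vartheta=\pi/10+O(2^{-\ell})$. The component becomes $U^m+O(2^{-\ell})$, and the amplitude left outside it is $|\cos5\vartheta|=O(2^{-\ell})$.

It remains to count the gates in $V_j$, $W$ and $R$. We use three published results. Multiplication and division of $s$-bit integers have Boolean circuits of size $O(s\log s\log\log s)$ [17]. A Boolean circuit can be run reversibly with proportionally many gates and qubits, and in place if it computes a bijection whose inverse has a circuit of similar size [18]. The exact QFT on $s$ qubits takes $O(s\log^2s\log\log s)$ gates [5].

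Call an integer *short* if it has $O(\ell)$ bits. Let $Z,P$ be registers of $O(n)$ bits and $c$ a short register. Each of the following *long operations* takes $O((n^2/\ell)\log^3n)$ gates and $O(\ell\log^3n)$ work qubits.

- A phase $e(\phi cZP)$, $e(\phi cZ^2)$ or one of lower degree, with $\phi$ a fixed real number. Cut the registers into $\ell$-bit chunks. For each pair of chunks, compute the product, apply one-qubit phases and uncompute.
- The QFT. Its radix-$2^\ell$ factorization consists of one QFT per chunk and one product phase per pair of chunks.
- The addition $Z\to Z+cP$, which is a phase between two QFTs [19].
- Division with remainder by $c>0$, and its inverse, multiplication. Long division passes through the chunks, applying to each chunk $v$ and remainder $r$ the bijection $(r,v)\to(v',r')$ defined by $2^\ell r+v=cv'+r'$.

Negation, comparison and rounding reduce to these. We store a point as $(Z,P)=Dq^{2m}(z,p)$, in $n+O(\ell)$ qubits. To apply $W$, test $d(z)\le\delta$, divide $P$ by $q^{2m}$, Fourier transform the quotient, apply $w_\pm$, and undo the transform, the division and the test. The phase of $w_\pm$ is linear in $Y$ once the sign of $Y$ is given, so $W$ takes $O(1)$ long operations.

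For $V_j$, put $E=N/D$ and write $X=EX_1+X_0$ with $0\le X_0<E$. Append a uniform superposition of the $q^{2m}$ points $\alpha\in D\Lambda_j\cap[0,1)^2$. A Hermite normal form basis labels them by two integers in known ranges, so this needs only short arithmetic. Append also the state

$$D^{-1/2}\sum_{-\lambda^2/2\le\eta<\lambda^2/2}g_j^*(\eta/D)\,|\eta\rangle. \tag{14}$$

Replace $X_1$ by $\xi=X_1-\eta$, reduced modulo $D$ to $[-D/2,D/2)$. The qubits of $\eta$ and $X_0$ together hold $Y=E\eta+X_0\in[-D/2,D/2)$, and $E\xi+Y\equiv X\pmod N$. With a QFT and phases, apply

$$|Y\rangle\to D^{-1/2}\sum_{\mu \bmod D}e\big(-p(E\xi+Y)\big)|\mu\rangle,\qquad p=(\mu+\alpha_2)/D.$$

Set $z=(\xi+\alpha_1)/D$, and convert to $(Z,P)$ by two inverse long divisions.

The result is the sum (5) defining $V_j$, with two changes. Some terms with $|X/N-z|\ge\delta$ are missing, and these are negligible as in (10). Also, $g_j(\eta/D)$ stands in place of $g_j((\eta+\omega)/D)$, where $\omega=X_0/E-\alpha_1\in(-1,1)$. By Cauchy–Schwarz and (6), this changes the appended state by at most $\|\partial_yg_j\|_2/D\le\sqrt\pi\,2^{-\ell}$ for each $X$ and $\alpha$. These labels are orthogonal and the later steps are isometric, so the same bound holds in operator norm.

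We prepare (14) by rejection sampling. Its squared modulus is $\Sigma^{-1}e^{-\pi\eta^2/\Sigma^2}$, with $2^{\ell-1}\le\Sigma=D\sigma_j\le2^{3\ell+1}$, so its norm is $1+O(2^{-\ell})$. Cover $|\eta|\le\ell\Sigma$ by $O(\ell)$ dyadic bins whose common width lies between $\Sigma/2$ and $\Sigma$. Let $\eta_0$ be the endpoint nearest zero of the bin containing $\eta$. The state with amplitudes proportional to $e^{-\pi\eta_0^2/2\Sigma^2}$ is constant on bins and takes $O(\ell)$ gates.

Now compute the integer $\eta^2-\eta_0^2\ge0$. Controlled on its $i$th bit, rotate a fresh qubit so that it stays at zero with amplitude $e^{-\pi2^i/2\Sigma^2}$, and then uncompute. The component with all fresh qubits at zero is the truncated Gaussian. Its probability exceeds $1/4$ and is known to accuracy $O(2^{-\ell})$, so one round of amplitude amplification [20] extracts it with that error. The remaining factor in (14) is a quadratic phase. Thus $V_j$ is within $O(2^{-\ell})$ of an isometry that takes $O(1)$ long operations.

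The flight requires finding the next hit without computing each iterate in full. A *branch* of length $s$ consists of the affine map $u\to M^su+v$ and the total action $\sum S$ for $s$ steps with given integers $l$, leaving $p$ unreduced. The action is a quadratic polynomial in $u$. Since $|p|=O(m\Gamma)$ within a block, the coefficients have $O(bs+\log n)$ bits, with denominators dividing $2q^{2s}$. Two branches are composed with $O(1)$ arithmetic operations. Put

$$\beta=\lceil\log n\rceil,\qquad r_i=\lceil m/\beta^i\rceil,\qquad \delta_0=\delta,\qquad \delta_{i+1}=\Gamma^{-3r_i}.$$

Whenever $r_i>1$ we have $\delta_i\le\delta_{i+1}/2$. Given $u$ and a limit $s\le r_i$, the procedure $\mathcal P_i$ returns the branch of the longest run of at most $s$ steps in which every point reached has $d>\delta_i$. If $r_i=1$, it tests one step directly. Otherwise it repeats the following pass.

1. Round the current point down to a dyadic point within $\delta_{i+1}\Gamma^{-r_{i+1}}/2$.
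2. Call $\mathcal P_{i+1}$ on the rounded point, with limit $r_{i+1}$ or the number of remaining steps, whichever is smaller.
3. Apply the returned branch to the unrounded point.
4. If steps remain, take one directly, unless it gives $d\le\delta_i$, in which case stop.

Along the returned branch the two orbits differ by at most $\delta_{i+1}/2$. The branch is therefore valid for the true point, whose iterates have $d>\delta_{i+1}/2\ge\delta_i$. This proves correctness. If the inner call stops before its limit, the next true point has $d\le2\delta_{i+1}$. By (C), this happens in at most two passes. There are at most $\beta$ other passes, so a fixed circuit with $\beta+2$ passes suffices.

The recursion has depth $O(\log n/\log\log n)$, so there are $(\beta+2)^i=O(\beta^i)$ calls at depth $i$. A call at depth $i\ge1$ with $r_i>1$ makes $O(\beta)$ operations on numbers of $O(br_{i-1})$ bits, and $\beta^{i-1}r_{i-1}\le2m$. The last depth has $O(\beta m)$ calls, each making $O(1)$ operations on $O(b\beta)$ bits. Every depth therefore costs $O(\beta^2bm\log n\log\log n)$ gates. The total is $O(\ell\log^4n)$, which also bounds the workspace.

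Only the top call touches the long registers. A branch of length $\tau$ is applied to them in place as follows. The matrix $\tilde M=q^\tau M^\tau$ has short integer entries, and we may assume $\tilde M_{11}\ne0$ by swapping the registers if necessary. Perform

$$Z\to Z'=\tilde M_{11}Z+\tilde M_{12}P,\qquad P\to(P\det\tilde M+\tilde M_{21}Z')/\tilde M_{11},$$

add the translation, and divide by $q^\tau$. The divisions are exact, because the image lies in $\Lambda_{j+\tau}$. In each pass, $\mathcal P_0$ makes $O(1)$ such moves, copies the short data it needs, and undoes them.

To apply $R$ to $(j,u)$, run $\mathcal P_0$ with limit $m-j-1$ and append one more step. Apply the phase $e(N\sum S)$. Keep the flight time $\tau$ and the affine map, including the integer shift that reduces the final $p$, and uncompute everything else. Move the point and advance the clock.

The retained data are erased by recomputing them from the arrival point. For this we run the same procedure for $f^{-1}$, whose orbits obey (4) and the same bounds, with limit one less than the arrival time and again one further step. Hence $R$ is exact and takes $O(\log n)$ long operations and $O(\ell\log^4n)$ other gates.

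A block thus costs $O((n^2/\ell)\log^4n)$ gates and has error $O(2^{-\ell})$. Taking $m=\lfloor\ell/b\rfloor$, with a shorter last block if needed, and adding the errors proves the result (2).

We finally consider the hardware model of [3]. The qubits lie on a square lattice, and gates are applied one at a time between neighbors. For a time $\tau_g$ between gates the register evolves under

$$H_{\rm s}=\sum_i(\Delta_0+h_i)\sigma_i^z+\sum_{\langle ij\rangle}J_{ij}\sigma_i^x\sigma_j^x,$$

after which the mean precession $\Delta_0$ is undone. Put $\chi=\tau_g\max(|h_i|,|J_{ij}|)$, and use the circuit (3) with fixed $K$ and $L$. Routing costs $O(\sqrt n)$ swaps per gate, so for $t\ge n$ an iteration takes $O(\sqrt n\log^{14}n)$ gates on average, against $O(n^{5/2})$ in [3]. By Duhamel's formula, each interval between gates differs from the identity by $O(n\chi)$. The state error is therefore $O(\chi n^{3/2}t\log^{14}n+t2^{-\ell})$, and the fidelity stays above $0.9$ up to

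$$t_f=c\,\min\big(\chi^{-1}n^{-3/2}\log^{-14}n,\ 2^{\ell}\big), \tag{15}$$

where $c>0$ is a constant, provided that this time is at least $n$. The bound holds for every state and every realization of the imperfections. For comparison, Ref. [3] estimated $t_f\propto\chi^{-1}n^{-3}$ for random imperfections. Randomized decoupling [21], which improves the dependence on $\chi$, has not been used here.

In summary, the sawtooth map with noninteger rational $K$ can be iterated at an average cost polylogarithmic in the number of qubits, with a vanishing fraction of ancillas and a worst-case error guarantee. The improvement is asymptotic, and the circuit of [3] remains preferable on small registers. Our proof does not cover irrational $K$ or a general period $T$. It would be interesting to remove these restrictions, and to learn whether the ancillas can be dispensed with altogether.

---

[1] R. Schack, Phys. Rev. A **57**, 1634 (1998).

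[2] B. Georgeot and D. L. Shepelyansky, Phys. Rev. Lett. **86**, 2890 (2001).

[3] G. Benenti, G. Casati, S. Montangero, and D. L. Shepelyansky, Phys. Rev. Lett. **87**, 227901 (2001); quant-ph/0107036.

[4] A. Pizzamiglio *et al.*, arXiv:2105.10813.

[5] R. Cleve and J. Watrous, Proc. 41st FOCS, 526 (2000).

[6] G. D. Kahanamoku-Meyer and N. Y. Yao, arXiv:2403.18006.

[7] C. Kayal, R. Mittal, M. Paraashar, and N. Saurabh, arXiv:2611.06341. Further logarithmic savings are reviewed in [8].

[8] A. A. Mele, J. Eisert, and L. Bittel, arXiv:2612.35432.

[9] C. Lasser and C. Lubich, Acta Numerica **29**, 229 (2020).

[10] S. De Bièvre and M. Degli Esposti, Ann. Inst. H. Poincaré Phys. Théor. **69**, 1 (1998).

[11] I. Joseph, Phys. Rev. Research **2**, 043102 (2020).

[12] S. Jain, V. Iyer, R. D. Somma, N. Bao, and S. P. Jordan, arXiv:2510.04929.

[13] A. Schönhage, Acta Informatica **1**, 139 (1971).

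[14] J. A. G. Roberts and F. Vivaldi, arXiv:1408.4264.

[15] J. H. Hannay and M. V. Berry, Physica D **1**, 267 (1980).

[16] D. W. Berry, A. M. Childs, R. Cleve, R. Kothari, and R. D. Somma, Phys. Rev. Lett. **114**, 090502 (2015); A. Gilyén, Y. Su, G. H. Low, and N. Wiebe, Proc. 51st STOC, 193 (2019).

[17] A. Schönhage and V. Strassen, Computing **7**, 281 (1971); I. Wegener, *The Complexity of Boolean Functions* (Wiley–Teubner, 1987), Chap. 3.

[18] C. H. Bennett, IBM J. Res. Dev. **17**, 525 (1973).

[19] T. G. Draper, quant-ph/0008033.

[20] G. Brassard, P. Høyer, M. Mosca, and A. Tapp, quant-ph/0005055.

[21] O. Kern, G. Alber, and D. L. Shepelyansky, Eur. Phys. J. D **32**, 153 (2005).
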